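\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[mathscr]{euscript}

\newcommand{\R}{\mathscr{R}}
\newcommand{\p}{\mathscr{P}}
\newcommand{\ratk}{\mathrm{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathtt{T}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\Ord}{\mathscr{O}}
\newcommand{\trip}[1]{{\mathtt{#1}}}
\newcommand{\ta}{\trip{a}}
\newcommand{\tb}{\trip{b}}
\newcommand{\tc}{\trip{c}}
\newcommand{\td}{\trip{d}}
\newcommand{\tm}{\trip{m}}
\newcommand{\Ttm}{\T_{\tm}}
\newcommand{\Tcd}{\T_{\tc,\td}}
\newcommand{\Wcd}{W_{\tc,\td}}
\newcommand{\Rcd}{\mathtt{R}_{\tc,\td}}
\newcommand{\Scd}{\mathtt{S}_{\tc,\td}}
\newcommand{\Xacd}{\mathtt{X}^{\ta}_{\tc,\td}}
\newcommand{\acd}{\ta(\tc,\td)}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cond}{\mathrm{cond}}
\newcommand{\op}{\mathrm{op}}
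\newcommand{\condD}{\mathrm{D}}
\newcommand{\condE}{\mathrm{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Intertwining for principal series of $\GL(3)$]{A Uniform Intertwining Criterion for Ramified Principal Series Representations of $\GL(3)$ over a $p$-adic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Campbell and Nevins that determines
which double cosets in $K=\GL(3,\R)$ support intertwining operators for a
ramified principal series representation. It is deduced from one criterion,
valid for every $h\in K$, that involves only the valuations of the entries of
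$h$ and $h^{-1}$ below the diagonal.
\end{abstract}
\maketitle

\section{Introduction}

An admissible representation of a $p$-adic group breaks up, under a maximal
compact subgroup, into representations of groups over finite local rings.
For the principal series, Mackey theory turns the comparison of these pieces
into two problems. One must list certain double cosets, and one must decide on
which of them the inducing characters are compatible. Only the second problem
involves the characters, and it is the subject of this note.

Let $\ratk$ be a $p$-adic field with ring of integers $\R$, and let
$K=\GL(3,\R)$. Campbell and Nevins filter the restriction to $K$ of a
principal series representation by representations $U_\tc$ induced from
compact open subgroups $C_\tc$. They listed the double cosets
$C_\tc\backslash K/C_\td$ in \cite{CNu}. The main theorem of their sequel,
\cite[Theorem~3.1]{CNr}, says which members of the list support intertwining
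operators when the character is ramified. Its proof takes the families of
representatives $h$ in turn, solves the matrix equation $gh=hg'$ entry by
entry, and looks for invertible solutions on which the characters disagree.

We prove the same theorem without solving this equation, by an argument that
is the same for all $h\in K$. It has three ingredients. First, we replace the
groups $C_\tc$ by the rings of which they are the unit groups. The characters
then give way to congruences between the diagonal entries of $g$ and $g'$, and
invertibility no longer has to be checked. Second, the evident solutions
$$
g=hX+Yh^{-1},\qquad g'=Xh+h^{-1}Y
$$
supply every obstruction. Third, one cofactor identity shows that there are no
others. The lists of inequalities in \cite{CNr} all turn out to be one
inequality, evaluated at different matrices.

Section~\ref{S:notation} fixes notation. Section~\ref{S:support} contains the
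theorem, the uniform criterion and their proofs, and Section~\ref{S:examples}
gives two examples. As in \cite{CNr}, the statement of the theorem refers to
the list of double cosets from \cite{CNu}, which we quote. The criterion and
its proof are independent of that list, and we use no result proved in
\cite{CNr}.

The branching problem for $\GL(2)$ was solved by Casselman~\cite{Cas}, and
Howe~\cite{Howe} proved that the smallest $U_\tc$ is irreducible. Double
cosets of the Borel subgroup over local rings were studied by Onn, Prasad and
Vaserstein~\cite{OPV}, and Onn and Singla~\cite{OS} completed the decomposition
for $\GL(3)$ in the unramified case. More recently, Dagar~\cite{Dagar}
characterized the irreducible principal series of $\GL(3)$ over the finite
quotients of $\R$, and Parashar~\cite{Parashar} decomposed all principal series
over the quotient of length two. Both examine the double cosets family by family.

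Several of our steps have antecedents. The pairs $(g,g')$ are the coset pairs of
\cite{CNr}, with invertibility dropped, and in two of its cases the proof given
there also passes from characters to a congruence. For lower triangular $h$, our
cofactor identity is a form of the relation among matrix coefficients found in
that proof. Conjugates of elementary matrices are used as test elements
in~\cite{Dagar}. Finally, Lemma~\ref{L:units} rests on the standard fact that
units lift along surjections of semilocal rings; we prove the case we need.

\section{Notation and Background}\label{S:notation}

Write $\p=\pi\R$ for the maximal ideal of $\R$, and $q$ for the order of
$\R/\p$. The valuation satisfies $\val(\pi)=1$ and $\val(0)=\infty$. The matrix
units are denoted $E_{ij}$. The hypotheses $p>2$ and $q>3$ of \cite{CNr} are in
force when we quote Proposition~\ref{P:cosets}, and hence in
Theorem~\ref{T:main}. They are needed nowhere else.

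\subsection{Characters and subgroups}

The \emph{conductor} of a smooth character of $\R^\times$ is the least $n\ge0$
such that it is trivial on $\R^\times\cap(1+\p^n)$. After a permutation and a
twist, a ramified character of the diagonal torus restricts to a character
$(\mathbf 1,\chi_2,\chi_3)$ of $(\R^\times)^3$ with
$$
\cond(\chi_2)=M,\qquad \cond(\chi_3)=\cond(\chi_3\chi_2^{-1})=N,\qquad
0\le M\le N,\quad N\geq 1.
$$
This is the normalization of \cite{CNr}, and we fix such a character.

Order triples componentwise by $\preceq$, and let the minimum of a collection of
triples mean the least of their entries. Put $\tm=(M,N,N)$ and
$$
\Ttm=\{\tc\in\Z^3 \colon \tc\succeq\tm,\ \ c_1,c_2\le c_3\le c_1+c_2\}.
$$
Each $\tc\in\Ttm$ defines an $\R$-algebra and a subgroup of $K$,
$$
\Ord_\tc=\begin{bmatrix}\R&\R&\R\\ \p^{c_1}&\R&\R\\ \p^{c_3}&\p^{c_2}&\R\end{bmatrix},
\qquad C_\tc=\Ord_\tc\cap K.
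$$
Elements of $\Ord_\tc$ are upper triangular modulo $\p^M$ and block upper
triangular of type $(2,1)$ modulo $\p^N$. Therefore
\begin{equation}\label{E:homs}
g\mapsto g_{11}\bmod\p^M,\qquad g\mapsto g_{22}\bmod\p^M,\qquad
g\mapsto g_{33}\bmod\p^N
\end{equation}
are $\R$-algebra homomorphisms on $\Ord_\tc$, and
$\chi_\tc(g)=\chi_2(g_{22})\chi_3(g_{33})$ is a character of $C_\tc$. When $M=0$,
every factor involving $\chi_2$ is to be read as $1$. Set
$U_\tc=\Ind_{C_\tc}^K\chi_\tc$.

\subsection{Intertwining operators}

Fix $\tc,\td\in\Ttm$. The intertwining operators between $U_\tc$ and $U_\td$
correspond to the space $\HH(\chi_\tc,\chi_\td)$ of functions $f\colon K\to\C$
with $f(gkg')=\chi_\tc(g)f(k)\chi_\td(g')$ for $g\in C_\tc$, $k\in K$ and
$g'\in C_\td$. We call $h\in K$ \emph{supporting} if $f(h)\ne0$ for some such
$f$. This is Mackey's condition:
\begin{equation}\label{E:mackey}
\chi_\tc(g)=\chi_\td(h^{-1}gh)\quad\text{for all }g\in C_\tc\cap hC_\td h^{-1}.
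\end{equation}
The supporting double cosets index a basis of $\HH(\chi_\tc,\chi_\td)$.

\subsection{Representatives of the double cosets}

We state the parametrization from \cite{CNu} in the case at hand, where
$c_2,d_2\ge1$. Write $\underline{c}_i=\max\{c_i,1\}$, and likewise for $\td$.
Let $\Tcd$ consist of the $\ta\in\Z^3$ with
$$
1\le a_1,a_2\le a_3,\qquad \ta\preceq\underline{\tc},\qquad
\ta\preceq\underline{\td},\qquad a_3\le\min\{a_1+c_2,\ \underline{d}_1+a_2\},
$$
subject to the further condition $a_2=a_3$ if $c_1=d_1=0$. For $\ta\in\Tcd$ put
\begin{align*}
\acd&=\max\{0,\min\{a_1,\ a_2,\ a_3-a_1,\ a_3-a_2,\ \tc-\ta,\ \td-\ta,\\
&\hspace{8em} a_1+c_2-a_3,\ d_1+a_2-a_3\}\},\\
\acd'&=\max\{0,\min\{c_1-a_1,\ c_3-a_3,\ d_2-a_2,\ d_3-a_3\}\}.
\end{align*}
Let $\Xacd\subset\R^\times$ be a set of representatives for the following
equivalence relation. If $a_1+a_2\ne a_3$, then $x\sim x'$ when
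$\val(x-x')\ge\acd$. If $a_1+a_2=a_3$, then $x\sim x'$ when
$\min\{\val(x-1),\acd'\}$ and $\min\{\val(x'-1),\acd'\}$ have a common value $i$
and $\val(x-x')\ge\min\{\acd+i,\acd'\}$.

Let $\Wcd$ be the whole Weyl group $\{1,s_1,s_2,s_1s_2,s_2s_1,w_0\}$ if
$c_1d_1>0$. Let it be $\{1,s_2,w_0\}$ if exactly one of $c_1,d_1$ is zero, and
$\{1,w_0\}$ if both are. Finally, define
\begin{gather*}
t_{\ta,x}=\begin{bmatrix}1&0&0\\ \pi^{a_1}&1&0\\ x\pi^{a_3}&\pi^{a_2}&1\end{bmatrix},\quad
s_1^{(\alpha,\beta)}=\begin{bmatrix}0&1&0\\1&0&0\\ \pi^\beta&\pi^\alpha&1\end{bmatrix},\quad
s_2^{(\alpha,\beta)}=\begin{bmatrix}1&0&0\\ \pi^\beta&0&1\\ \pi^\alpha&1&0\end{bmatrix},\\
s_1s_2^{(\alpha)}=\begin{bmatrix}0&0&1\\1&0&0\\ \pi^\alpha&1&0\end{bmatrix},\quad
s_2s_1^{(\alpha)}=\begin{bmatrix}0&1&0\\0&\pi^\alpha&1\\1&0&0\end{bmatrix},\quad
w_0=\begin{bmatrix}0&0&1\\0&1&0\\1&0&0\end{bmatrix}.
\end{gather*}

\begin{proposition}[\cite{CNu}]\label{P:cosets}
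Each double coset in $C_\tc\backslash K/C_\td$ contains exactly one element of
$\Rcd=\bigcup_{w\in\Wcd}\Rcd^w$, where, with $\alpha,\beta$ positive integers,
\begin{align*}
\Rcd^1&=\{t_{\ta,x}\colon \ta\in\Tcd,\ x\in\Xacd\},\\
\Rcd^{s_1}&=\{s_1^{(\alpha,\beta)}\colon \alpha\le\min\{d_2,c_3\},\
\beta\le\min\{c_2,d_3\},\ -c_1\le\beta-\alpha\le d_1\},\\
\Rcd^{s_2}&=\{s_2^{(\alpha,\beta)}\colon \alpha\le\min\{\underline{d}_1,c_3\},\
\beta\le\min\{\underline{c}_1,d_3\},\ -c_2\le\beta-\alpha\le d_2\},\\
\Rcd^{s_1s_2}&=\{s_1s_2^{(\alpha)}\colon\alpha\le\min\{d_1,c_2\}\},\\
\Rcd^{s_2s_1}&=\{s_2s_1^{(\alpha)}\colon\alpha\le\min\{c_1,d_2\}\},
\qquad \Rcd^{w_0}=\{w_0\}.
\end{align*}
\end{proposition}

\section{Identification of the supporting double cosets}\label{S:support}

Put $\ta^\op=(a_3-a_2,\ a_3-a_1,\ 2a_3-a_1-a_2)$. For $n\ge1$, say that
$t_{\ta,x}$ satisfies $\condD(n)$ if one of the following holds:
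\begin{enumerate}[(a)]
\item $a_1+a_2<a_3$ and $n\le\min\{\tc-\ta,\ \td-\ta,\ c_2+a_1-a_3,\ d_1+a_2-a_3\}$;
\item $a_1+a_2>a_3$ and $n\le\min\{\tc-\ta^\op,\ \td-\ta^\op\}$;
\item $a_1+a_2=a_3$, $n\le\min\{\tc-\ta,\ \td-\ta\}$ and $\val(x-1)\le\acd'-n$.
\end{enumerate}
These depend only on the class of $x$. Here is the theorem of Campbell and Nevins.

\begin{theorem}[{\cite[Theorem~3.1]{CNr}}]\label{T:main}
Let $\tc,\td\in\Ttm$. The supporting double cosets in $C_\tc\backslash K/C_\td$
are represented, once each, by $\Scd=\bigcup_{w\in\Wcd}\Scd^w$, where
\begin{enumerate}[(i)]
\item $\Scd^1$ consists of the $t_{\ta,x}\in\Rcd^1$ such that
\begin{enumerate}[(1)]
\item $a_1\ge M$ and $a_2\ge N$, or
\item $a_1<M$, $a_2\ge N$ and $\condD(M)$ holds, or
\item $a_1\ge N$, $a_2<N$ and $\condD(N)$ holds;
\end{enumerate}
\item $\Scd^{s_1}$ consists of the $s_1^{(\alpha,\beta)}$ with
\begin{gather*}
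N\le\alpha\le\min\{d_2,c_3\}-M,\qquad N\le\beta\le\min\{c_2,d_3\}-M,\\
M-c_1\le\beta-\alpha\le d_1-M;
\end{gather*}
\item $\Scd^{s_2}$ consists of the $s_2^{(\alpha,\beta)}$ with
\begin{gather*}
N\le\alpha\le\min\{d_1,c_3\}-N,\qquad N\le\beta\le\min\{c_1,d_3\}-N,\\
N-c_2\le\beta-\alpha\le d_2-N;
\end{gather*}
\item $\Scd^w$ is empty for every other $w$.
\end{enumerate}
\end{theorem}

We shall read this off from a statement about arbitrary elements of $K$.

\begin{definition}\label{D:b}
For $h\in K$ write $\bar h=h^{-1}$. If $h_{31}\bar h_{31}\ne0$, let
$\tb(h)=(b_1,b_2,b_1+b_2)$, where
$$
b_1=\val(\bar h_{31})-\val(\bar h_{32}),\qquad b_2=\val(h_{31})-\val(h_{21});
$$
the value $-\infty$ is allowed. Say that $h$ satisfies $\condE(n)$ if
$h_{31}\bar h_{31}\ne0$ and
$$
\tb(h)\preceq\tc-(n,n,n),\qquad \tb(\bar h)\preceq\td-(n,n,n).
$$
\end{definition}

\begin{theorem}\label{T:uniform}
An element $h\in K$ is supporting if and only if $h_{31},\bar h_{31}\in\p^N$ and
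one of the following holds:
\begin{enumerate}[(I)]
\item $h_{21}\in\p^M$ and $h_{32}\in\p^N$;
\item $h_{21}\notin\p^M$, $h_{32}\in\p^N$ and $h$ satisfies $\condE(M)$;
\item $h_{21}\in\p^N$, $h_{32}\notin\p^N$ and $h$ satisfies $\condE(N)$.
\end{enumerate}
\end{theorem}

We first remove the characters from the problem.

\begin{lemma}\label{L:units}
Let $\theta$ be a character of $\R^\times$ of conductor $n$, let $A$ be a unital
$\R$-subalgebra of $M_3(\R)$, and let $\rho,\rho'\colon A\to\R/\p^n$ be
$\R$-algebra homomorphisms. If $\theta\circ\rho=\theta\circ\rho'$ on $A\cap K$,
then $\rho=\rho'$.
\end{lemma}

\begin{proof}
We may assume $n\ge1$. The image of $\rho-\rho'$ is an ideal $\p^j/\p^n$, with
$0\le j\le n$. Let $x\in\R^\times\cap(1+\p^j)$. Choose $g\in A$ with
$\rho(g)-\rho'(g)=x-1$, and add a scalar so that $\rho(g)=x$ and $\rho'(g)=1$.
Choose $m\ge1$ such that $x^m\equiv1\bmod\p^n$ and $\xi^m=1$ for each nonzero
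eigenvalue $\xi$ of $g\bmod\p$, taken in an algebraic closure of the finite
field $\R/\p$. Then $g+1-g^m$ has the same images as $g$ under $\rho$ and
$\rho'$. It lies in $K$, because its eigenvalues modulo $\p$ are among the $\xi$
and $1$. Hence $\theta(x)=1$ for all such $x$, and so $j=n$.
\end{proof}

Fix $h\in K$. A \emph{pair} is an element $(g,g')\in\Ord_\tc\times\Ord_\td$ with
$gh=hg'$; it need not be invertible. For a pair, put $\delta_i=g_{ii}-g'_{ii}$.
Since $g$ and $g'$ have the same trace,
\begin{equation}\label{E:trace}
\delta_1+\delta_2+\delta_3=0.
\end{equation}
By \eqref{E:mackey}, $h$ is supporting if every pair satisfies
\begin{equation}\label{E:cong}
\delta_2\in\p^M\quad\text{and}\quad\delta_3\in\p^N.
\end{equation}
The following partial converse is all that we need.

\begin{proposition}\label{P:linear}
If $h$ is supporting, then \eqref{E:cong} holds for every pair in which some
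$\delta_i$ is zero.
\end{proposition}

\begin{proof}
Let $(g,g')$ be a pair with $\delta_i=0$, and let $A=\R[g]$. For $f\in A$ put
$f'=\bar hfh\in\Ord_\td$. The maps \eqref{E:homs} are homomorphisms, so
$f_{ii}\equiv f'_{ii}$ for all $f\in A$, modulo $\p^M$ if $i\le2$ and modulo
$\p^N$ if $i=3$. For $f\in A\cap K$ it follows that
$$
1=\frac{\chi_\tc(f)}{\chi_\td(f')}=
\begin{cases}
(\chi_3\chi_2^{-1})(f_{33}/f'_{33})&\text{if }i=1,\\
\chi_3(f_{33}/f'_{33})&\text{if }i=2,\\
\chi_2(f_{22}/f'_{22})&\text{if }i=3.
\end{cases}
$$
In the first case we used $\det f=\det f'$, which gives
$f_{22}f_{33}\equiv f'_{22}f'_{33}\bmod\p^M$. Lemma~\ref{L:units} now yields
$\delta_3\in\p^N$ if $i\le2$, and $\delta_2\in\p^M$ if $i=3$. The other half of
\eqref{E:cong} is trivial if $i\neq1$, and follows from \eqref{E:trace} if $i=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:uniform}]
We begin with two observations. The first is a symmetry: \eqref{E:mackey} is
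unchanged when $(h,\tc,\td)$ is replaced by $(\bar h,\td,\tc)$. Moreover, if
$h_{31},\bar h_{31}\in\p^N$ and $n\le N$, then
\begin{equation}\label{E:blocks}
h_{21}\in\p^n\iff\bar h_{21}\in\p^n,\qquad h_{32}\in\p^n\iff\bar h_{32}\in\p^n,
\end{equation}
since the inverse of a block triangular matrix over $\R/\p^n$ has the same shape.

For the second, abbreviate
$$
u=h_{21},\qquad y=h_{31},\qquad v=\bar h_{32},\qquad z=\bar h_{31},
$$
so that $b_1=\val(z)-\val(v)$ and $b_2=\val(y)-\val(u)$. Put $\phi=(0,y,-u)$ and
$\eta=(v,-z,0)^t$, and let $\phi'=(0,z,-\bar h_{21})$ and
$\eta'=(h_{32},-y,0)^t$ be the corresponding vectors for $\bar h$. The cofactor
formula for an inverse says that
\begin{equation}\label{E:cofactor}
\phi h=-\det(h)\,\phi',\qquad \bar h\eta=-\det(\bar h)\,\eta'.
\end{equation}
The middle coordinates show that $z\in u\R+y\R$ and $y\in v\R+z\R$.

\medskip
\emph{Sufficiency.} Suppose $y,z\in\p^N$, and let $(g,g')$ be a pair. If
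$h_{32}\in\p^N$, then $g$, $g'$ and $h$ are block triangular of type $(2,1)$
modulo $\p^N$, so $\delta_3\in\p^N$. In the same way, using type $(1,2)$, we have
$\delta_1\in\p^n$ whenever $n\le\min\{N,c_1,d_1\}$ and $h_{21}\in\p^n$.

We claim that $\condE(n)$ implies $\delta_2\in\p^n$. By \eqref{E:cofactor},
$\phi g\eta=(\phi h)g'(\bar h\eta)=\phi'g'\eta'$. Now
$$
-\frac{\phi g\eta}{yz}=g_{22}-\frac vz\,g_{21}-\frac uy\,g_{32}+\frac{uv}{yz}\,g_{31},
$$
and $\tb(h)\preceq\tc-(n,n,n)$ puts the last three terms in $\p^n$. Likewise
$-\phi'g'\eta'/yz\equiv g'_{22}\bmod\p^n$, which proves the claim.

In case (I) we thus have $\delta_1\in\p^M$ and $\delta_3\in\p^N$. In case (II) we
have $\delta_2\in\p^M$ and $\delta_3\in\p^N$. In case (III) the first entries of
$\tb(h)$ and $\tb(\bar h)$ are positive by \eqref{E:blocks}, so $\condE(N)$ forces
$c_1,d_1>N$, and we have $\delta_1,\delta_2\in\p^N$. In each case \eqref{E:trace}
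gives \eqref{E:cong}, so $h$ is supporting.

\medskip
\emph{Necessity.} Suppose $h$ is supporting. The upper triangular matrices
$hE_{13}$ and $E_{13}h$ form a pair with
$(\delta_1,\delta_2,\delta_3)=(-y,0,y)$. Hence $y\in\p^N$ by
Proposition~\ref{P:linear}, and $z\in\p^N$ by symmetry.

For $\lambda,\sigma,\tau,\mu\in\R$, let $X=\lambda E_{11}+\sigma E_{12}$ and
$Y=\tau E_{23}+\mu E_{33}$, and put
$$
g=hX+Y\bar h,\qquad g'=Xh+\bar hY.
$$
Then $gh=hXh+Y=hg'$. The matrix $g'$ is upper triangular, because it vanishes
outside the first row and the last column. So $(g,g')$ is a pair as soon as
$g\in\Ord_\tc$. We read off
\begin{equation}\label{E:family}
\begin{gathered}
g_{21}=\lambda u+\tau z,\qquad g_{32}=\sigma y+\mu v,\qquad g_{31}=\lambda y+\mu z,\\
(\delta_1,\delta_2,\delta_3)=(-\sigma u,\ \sigma u+\tau v,\ -\tau v).
\end{gathered}
\end{equation}
By \eqref{E:blocks}, it suffices to prove the following three assertions.

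\smallskip
\emph{(1) One of $u,v$ lies in $\p^N$.} If not, let $e$ be one of them having
least valuation, and take $(\lambda,\sigma,\tau,\mu)=(z,v,-u,-y)/e\in\R^4$. Then
$g$ is upper triangular, $\delta_2=0$ and $\delta_3=uv/e\notin\p^N$. This
contradicts Proposition~\ref{P:linear}.

\smallskip
\emph{(2) If $u\notin\p^M$, then $\condE(M)$ holds.} Put $s=\pi^{M-1}$, and take
$\sigma=s/u\in\R$ and $\tau=0$. Then $\delta_3=0$ and $\delta_2=s\notin\p^M$. By
Proposition~\ref{P:linear}, no choice of $\lambda,\mu\in\R$ puts $g$ in
$\Ord_\tc$. For each choice below, all entries of $g$ under the diagonal vanish
except possibly the one shown. So, provided $\lambda,\mu\in\R$, that entry
violates the definition of $\Ord_\tc$, which gives the stated conclusion.
$$
\begin{array}{cc|l|l}
\lambda&\mu&\text{remaining entry}&\text{conclusion}\\ \hline
0&0&g_{32}=sy/u& y\ne0,\ \ b_2\le c_2-M\\
0&-\sigma y/v&g_{31}=-syz/(uv)& b_1+b_2\le c_3-M\\
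\sigma z/v&-\sigma y/v&g_{21}=sz/v& b_1\le c_1-M
\end{array}
$$
The first row always applies, and by symmetry $z\ne0$ as well. If $v\in z\R$,
then $b_1\le0$, and the other two conclusions follow from $c_1\ge M$ and
$c_3\ge c_2$. If $v\notin z\R$, then $v$ divides $z$, and hence also
$y\in v\R+z\R$, so the other two rows apply. Thus $\tb(h)\preceq\tc-(M,M,M)$, and
symmetry gives the inequality for $\tb(\bar h)$.

\smallskip
\emph{(3) If $v\notin\p^N$, then $\condE(N)$ holds.} Put $s=\pi^{N-1}$, and take
$\tau=s/v$ and $\sigma=0$. Then $\delta_1=0$ and $\delta_3=-s\notin\p^N$, so again
no $\lambda,\mu\in\R$ put $g$ in $\Ord_\tc$. The formulas for $g_{21},g_{32},g_{31}$
in \eqref{E:family} are symmetric under exchanging $(u,y,\lambda,\sigma,g_{21})$
with $(v,z,\mu,\tau,g_{32})$, and this exchange swaps $b_1$ with $b_2$. The
argument of (2) therefore applies word for word, with $N$ in place of $M$ and with
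$c_1,c_2$ interchanged. The facts it now uses are $c_2\ge N$, $c_3\ge c_1$ and
$z\in u\R+y\R$.
\end{proof}

It remains only to substitute the representatives.

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Proposition~\ref{P:cosets}, we must apply Theorem~\ref{T:uniform} to each
$h\in\Rcd$. For $s_1s_2^{(\alpha)}$, $s_2s_1^{(\alpha)}$ and $w_0$, one of
$h_{31},\bar h_{31}$ is a unit. This proves (iv). For the other representatives
the valuations are as follows, where $r=\val(\pi^{a_1+a_2}-x\pi^{a_3})$.
$$
\begin{array}{c|ccc|ccc}
h&h_{21}&h_{32}&h_{31}&\bar h_{21}&\bar h_{32}&\bar h_{31}\\ \hline
t_{\ta,x}&a_1&a_2&a_3&a_1&a_2&r\\
s_1^{(\alpha,\beta)}&0&\alpha&\beta&0&\beta&\alpha\\
s_2^{(\alpha,\beta)}&\beta&0&\alpha&\alpha&0&\beta
\end{array}
$$

For $h=s_1^{(\alpha,\beta)}$, the condition $h_{31},\bar h_{31}\in\p^N$ says
$\alpha,\beta\ge N$. If $M>0$, only (II) can hold, and
$$
\tb(h)=(\alpha-\beta,\beta,\alpha),\qquad\tb(\bar h)=(\beta-\alpha,\alpha,\beta).
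$$
So $\condE(M)$ consists of the six remaining inequalities in (ii). If $M=0$, then
(I) holds, and those six inequalities are the ones defining $\Rcd^{s_1}$.

For $h=s_2^{(\alpha,\beta)}$ we again need $\alpha,\beta\ge N$. Only (III) can
hold, and
$$
\tb(h)=(\beta,\alpha-\beta,\alpha),\qquad\tb(\bar h)=(\alpha,\beta-\alpha,\beta).
$$
So $\condE(N)$ consists of the six remaining inequalities in (iii). Note that the
inequalities in (ii) and (iii) imply those defining $\Rcd^{s_1}$ and $\Rcd^{s_2}$.

For $h=t_{\ta,x}$ we have $a_3,r\ge\max\{a_1,a_2\}$, so each of (I), (II), (III)
already implies $h_{31},\bar h_{31}\in\p^N$. These three cases become (1), (2),
(3) once we check that $\condE(n)$ is $\condD(n)$ for $n\ge1$. With
$i=\val(x-1)$, we have
$$
\begin{array}{c|c|c|c}
&r&\tb(h)&\tb(\bar h)\\ \hline
a_1+a_2<a_3&a_1+a_2&(a_1,\ a_3-a_1,\ a_3)&(a_3-a_2,\ a_2,\ a_3)\\
a_1+a_2>a_3&a_3&\ta^\op&\ta^\op\\
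a_1+a_2=a_3&a_3+i&(a_1+i,\ a_2,\ a_3+i)&(a_1,\ a_2+i,\ a_3+i)
\end{array}
$$
The first row gives (a), whose two additional inequalities $n\le c_2-a_2$ and
$n\le d_1-a_1$ are redundant because $a_1+a_2<a_3$. The second row gives (b). In
the third row, the four inequalities involving $i$ say that $i\le\acd'-n$.
Together with the other two they give (c). When $x=1$ in this row, both
$\condE(n)$ and (c) fail.
\end{proof}

\section{Examples}\label{S:examples}

Theorem~\ref{T:uniform} can be applied without first moving $h$ to a
distinguished representative, and its proof names the obstruction when there is
one. We illustrate these two points in turn.

\begin{example}
Take $\tc=\td=\tm$, and let $h$ be supporting. Case (II) would give
$b_2>N-M=c_2-M$, and case (III) would give $b_1>0\ge c_1-N$. Both are impossible,
so (I) holds and $h\in C_\tm$. Only one double coset is supporting, and we
recover Howe's theorem~\cite{Howe} that $U_\tm$ is irreducible.
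\end{example}

\begin{example}
Let $M=N=2$ and $h=t_{(1,2,2),1}$. Only case (II) can hold, and
$\tb(h)=\tb(\bar h)=(0,1,1)$. So $h$ is supporting exactly when
$\tc,\td\succeq(2,3,3)$. If $c_2=2$, the obstruction is the pair
$(hE_{12},E_{12}h)$, for which $(\delta_1,\delta_2,\delta_3)=(-\pi,\pi,0)$.
\end{example}

\end{document}
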